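\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fc}{\mathcal F}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\und}{\;\mbox{ and }\;}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Large Davenport Constant: A Short Proof]{The Large Davenport Constant of Groups with a Cyclic, Index $2$ Subgroup: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite, unordered sequence over a finite group $G$ is product-one if some ordering of its terms multiplies to the identity. The {\it small Davenport constant} $\dd(G)$ is the greatest length of a sequence without a nontrivial, product-one subsequence, and the {\it large Davenport constant} $\DD(G)$ is the greatest length of a product-one sequence that does not split into two nontrivial, product-one subsequences. For groups with a cyclic, index $2$ subgroup, $\dd(G)$ is known by work of Olson and White, and Geroldinger and Grynkiewicz proved that $\DD(G)=\dd(G)+|G'|$, where $G'$ is the commutator subgroup. We give a short, self-contained proof of both results. It needs no classification of these groups and no addition theorem, its only combinatorial tool being the pigeonhole principle.
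\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $G$ be a finite group. Sequences over $G$ are finite and unordered, and may have repeated terms. A sequence is called product-one if its terms, multiplied in a suitable order, give $1$. The {\it small Davenport constant} $\dd(G)$ is the greatest length of a sequence having no nontrivial, product-one subsequence, and the {\it large Davenport constant} $\DD(G)$ is the greatest length of a product-one sequence that does not split into two nontrivial, product-one subsequences. For abelian groups, the two constants differ by $1$. For non-abelian groups, $\DD(G)$ is harder to bound, because deleting a product-one subsequence from a product-one sequence need not leave a product-one sequence. The role of both constants in Factorization Theory and Invariant Theory is described in \cite{CDG}.

Our purpose is to give a short proof of the following theorem of Geroldinger and Grynkiewicz \cite[Theorem 1.1]{GG}, in which the value of $\dd(G)$ goes back to Olson and White \cite{OW}.

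\begin{theorem}\label{thm-main}
If the finite group $G$ has a cyclic subgroup of index $2$, and $G'$ denotes its commutator subgroup, then
\[
\DD(G)=\dd(G)+|G'|\quad\und\quad
\dd(G)=\begin{cases}|G|-1&\mbox{if $G$ is cyclic,}\\ \frac12|G|&\mbox{if $G$ is non-cyclic.}\end{cases}
\]
\end{theorem}

The difficult part is the upper bound for $\DD(G)$. The proof in \cite{GG}, which is the only earlier one known to us, starts from the classification of the groups in question and reduces to the case when $|G'|$ is prime. It treats several families separately, among them the dicyclic groups of order $4p$, and handles the remaining groups by a case analysis based on setpartitions and the theorems of Cauchy--Davenport and DeVos--Goddyn--Mohar. The latter theorem is also used in the later description of the extremal sequences over dihedral and dicyclic groups \cite{OZ}.

We treat all the non-abelian groups at once by working modulo the center $Z$. Put $k=|G'|$, so that $\frac12|G|=k|Z|$. The main new step, Lemma \ref{lem-split}, says that from any product of more than $3k$ terms one can split off a central factor made of at most $k$ terms, \emph{without changing the value of the product}. Consequently, $|Z|$ central factors can be split off from a product-one sequence of length greater than $k|Z|+k$, with terms to spare, and some of these factors multiply to $1$.

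No outside result on sequences is needed, but several ideas are borrowed. The notation, the sequence giving the lower bound, and the use of a subsequence whose products fill a $G'$-coset come from \cite{GG}; the last idea is developed further in \cite{Gr}. Collecting short subsequences with product in a subgroup is the standard inductive method of Zero-Sum Theory (see \cite{DOQ} and \cite[Section 5.7]{GH}, and \cite{CDG} for non-abelian groups). Producing conjugates by cyclic shifts and insertions is a known device in the study of $\dd(G)$ and related constants; see \cite[Lemma 14]{Ba}, \cite[Lemmas 2.8 and 2.10]{Br} and \cite[Lemma 2.8]{Qu}. Lemma \ref{lem-group} is standard group theory (compare \cite[Lemma 3.1]{Qu}), and Lemma \ref{lem-short} is an easy version of known results on short product-one subsequences over dihedral groups \cite[Section 4]{Zh}.

Section \ref{sec-notation} fixes the notation and records two basic lemmas. Theorem \ref{thm-main} is proved in Section \ref{sec-index2}.

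\section{Notation and Preliminaries}\label{sec-notation}

For integers $a$ and $b$, we write $[a,b]=\{i\in\mathbb Z:\; a\leq i\leq b\}$. Groups are finite and written multiplicatively. The center of $G$ is $\mathsf Z(G)$, and the centralizer of $x\in G$ is $\mathsf C_G(x)$.

\subsection*{Sequences Over Groups}
A sequence $S=g_1\bdot\ldots\bdot g_\ell$ of length $|S|=\ell$ is an element of the free abelian monoid $\Fc(G)$, and it is {\it nontrivial} if $\ell\geq 1$. We write $g^{[j]}$ for $j$ copies of $g$. If $T$ is a subsequence of $S$, we write $T\mid S$ and let $S\bdot T^{[-1]}$ be the sequence of the remaining terms. The set of products of the terms of $S$, taken in all possible orders, is $\pi(S)$; the empty product is $1$. Thus $S$ is {\it product-one} if $1\in\pi(S)$. It is {\it product-one free} if no nontrivial subsequence is product-one. An {\it atom} is a nontrivial, product-one sequence that does not split into two such sequences.

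Clearly $\pi(S)\pi(T)\subset\pi(S\bdot T)$. As $G/G'$ is abelian, $\pi(S)$ lies in a single $G'$-coset, and we call $S$ {\it full} if $\pi(S)$ is the whole coset. It follows that any sequence with a full subsequence is full.

\subsection*{Ordered Sequences Over Groups}
A star indicates that the order of the terms has been fixed. An ordered sequence $S^*=g_1\bdot\ldots\bdot g_\ell$ has an underlying sequence $[S^*]\in\Fc(G)$, a product $\pi(S^*)=g_1\cdots g_\ell$, and $\ell+1$ {\it partial products} $p_i=g_1\cdots g_i$, where $i\in[0,\ell]$. For $i\leq j$, the {\it consecutive} subsequence $g_{i+1}\bdot\ldots\bdot g_j$ has product $p_i^{-1}p_j$. We use two operations. Moving the first $i$ terms of $S^*$ to the end (a {\it cyclic shift}) gives the product
\begin{equation}\label{eq-shift}
p_i^{-1}\,\pi(S^*)\,p_i,
\end{equation}
and inserting an ordered sequence $X^*$ after the first $i$ terms of $S^*$ gives the product
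\begin{equation}\label{eq-insert}
p_i\,\pi(X^*)\,p_i^{-1}\,\pi(S^*).
\end{equation}

\subsection*{Basic Lemmas Regarding Sequences}
Both of the following facts are classical.

\begin{lemma}\label{lem-pigeon}
Let $G$ be a finite group and let $H\leq G$. Every ordered sequence over $G$ of length at least $|G:H|$ has a nontrivial, consecutive subsequence of length at most $|G:H|$ whose product lies in $H$.
\end{lemma}

\begin{proof}
Two of the partial products $p_0,\ldots,p_{|G:H|}$ lie in the same left $H$-coset.
\end{proof}

\begin{lemma}\label{lem-abelian}
If $G$ is a finite abelian group, then $\DD(G)=\dd(G)+1$. If $G$ is moreover cyclic, then $\dd(G)=|G|-1$.
\end{lemma}

\begin{proof}
Over an abelian group, deleting a product-one subsequence does not change the product. So a product-one sequence $S\bdot g$ is an atom exactly when $S$ is product-one free. Since every $S$ can be completed to a product-one sequence by one term $g$, the first statement follows. If $G=\la g\ra$, then $g^{[|G|-1]}$ is product-one free, and no longer sequence is, by Lemma \ref{lem-pigeon} with $H=\{1\}$.
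\end{proof}

\section{Groups with a Cyclic, Index $2$ Subgroup}\label{sec-index2}

Lemma \ref{lem-abelian} settles Theorem \ref{thm-main} for cyclic groups. For the other groups, we fix the following notation, which remains in force throughout the section.

\medskip

\begin{center}{\bf General Assumptions for Section \ref{sec-index2}}\end{center}
\begin{itemize}
\item $G$ is a non-cyclic group of order $2n$, and $A=\la\alpha\ra\leq G$ has order $n$.
\item $Z=\mathsf Z(G)$ if $G$ is non-abelian, and $Z=\{g^2:\; g\in G\}$ if $G$ is abelian.
\item $m=|Z|$ \ and \ $k=n/m$.
\end{itemize}

\medskip

In either case, $Z$ is a central subgroup. Since $A$ has index $2$, it is normal and contains $G'$, and every product-one sequence has an even number of terms outside $A$. The next lemma contains everything else that we need to know about $G$.

\begin{lemma}\label{lem-group}
We have $Z\leq A$ with $|A:Z|=k\geq 2$, and $x^2\in Z$ for all $x\in G\setminus A$. If $G$ is non-abelian, then also
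\[
|G'|=k\quad\und\quad \mathsf C_G(x)=Z\cup Zx\quad\mbox{ for all $x\in G\setminus A$}.
\]
\end{lemma}

\begin{proof}
Suppose $G$ is abelian. All squares and all elements of odd order lie in $A$. Hence $Z\leq A$, and, as $G$ is non-cyclic, so is its Sylow $2$-subgroup. This gives $|G:Z|\geq 4$, as required.

Suppose $G$ is non-abelian and let $x\in G\setminus A$. Since $G=\la A,x\ra$, no such $x$ centralizes $A$, and $Z=A\cap\mathsf C_G(x)\neq A$. Thus $x^2\in Z$ and $\mathsf C_G(x)=Z\cup Zx$. The map $a\mapsto a^{-1}x^{-1}ax$ is an endomorphism of $A$ that has kernel $Z$ and commutes with conjugation by $x$. Its image $N\leq G'$ therefore has order $k$ and is normal in $G$. As $x$ centralizes $A$ modulo $N$, the group $G/N$ is abelian, and so $N=G'$.
\end{proof}

The lower bound for $\DD(G)$ comes from the sequence constructed in \cite[Section 5]{GG}.

\begin{lemma}\label{lem-lower}
If $G$ is non-abelian, then $\DD(G)\geq n+k$.
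\end{lemma}

\begin{proof}
Take $\tau\in G\setminus A$ and define $\tau'\in G\setminus A$ by $\tau\alpha^{k-1}\tau'\alpha^{n-1}=1$. Then $U=\tau\bdot\tau'\bdot\alpha^{[n+k-2]}$ is product-one of length $n+k$. Suppose it splits into two nontrivial, product-one subsequences. One of them contains both $\tau$ and $\tau'$, and the other must be $\alpha^{[n]}$, because $n+k-2<2n$. After a cyclic shift, the first one gives $\tau\alpha^{i}\tau'\alpha^{k-2-i}=1$ for some $i\in[0,k-2]$. Comparison with the definition of $\tau'$ yields $\tau'\alpha^{k-1-i}=\alpha^{k-1-i}\tau'$, so $\alpha^{k-1-i}\in Z$ by Lemma \ref{lem-group}. This is impossible, since $k-1-i\in[1,k-1]$ and $\alpha$ has order $k$ modulo $Z$. Hence $U$ is an atom.
\end{proof}

For the upper bounds, we first find short subsequences with a central product, paying no attention to the terms left behind.

\begin{lemma}\label{lem-short}
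Let $S\in\Fc(G)$ with $|S|\geq k+1$. Then there is a nontrivial $T\mid S$ with $\pi(T)\cap Z\neq\emptyset$. If $|S|\geq k+2$, then $T$ can be chosen with $|T|\leq k$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_r$ be the terms of $S$ in $A$, and let $\tau_1,\ldots,\tau_s$ be the other terms. The list
\[
a_1\cdots a_i\quad (i\in[0,r]),\qquad\quad \tau_1\tau_j\quad (j\in[2,s])
\]
has at least $r+s>k$ entries, all from $A$, so two entries are congruent modulo $Z$. Recall that $\tau_j^2\in Z$ for all $j$. According to whether the two entries are both of the first kind, both of the second kind, or one of each, we obtain
\[
a_{i+1}\cdots a_j\in Z\quad(i<j),\qquad \tau_i\tau_j\in Z\quad(i\neq j),\qquad\mbox{or}\qquad a_1\cdots a_i\tau_j\tau_1\in Z\quad(j\neq 1).
\]
This gives a subsequence $T$ as required, with at most two terms outside $A$.

Now let $|S|\geq k+2$. If $r\geq k$, apply Lemma \ref{lem-pigeon} to $Z\leq A$. Otherwise $s\geq 3$, and we apply the previous paragraph to $k+1\geq 3$ terms of $S$ of which at least three are outside $A$. The resulting $T$ omits one of these terms, so $|T|\leq k$.
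\end{proof}

We come to the main step: in a longer sequence, $T$ can be chosen so that a prescribed product is preserved.

\begin{lemma}\label{lem-split}
Suppose $G$ is non-abelian. Let $S\in\Fc(G)$ with $|S|\geq 3k+1$ and let $g\in\pi(S)$. Then there are $T\mid S$ and $z\in\pi(T)\cap Z$ such that
\[
1\leq |T|\leq k\quad\und\quad z^{-1}g\in\pi(S\bdot T^{[-1]}).
\]
\end{lemma}

\begin{proof}
Fix an ordering $S^*$ of $S$ with product $g$. If a nontrivial, consecutive subsequence of length at most $k$ has its product in the central subgroup $Z$, then we can take it for $T$. So we may assume that
\begin{equation}\label{eq-none}
\mbox{no consecutive subsequence of $S^*$ with length in $[1,k]$ has its product in $Z$.}
\end{equation}
Write $k-1=v+w$ with integers $0\leq v,\,w\leq k/2$, and factor
\[
S^*=V^*\bdot W^*\bdot R^*\quad\mbox{ with }\quad |V^*|=2v\quad\und\quad |W^*|=2w.
\]

Consider any $y\in G\setminus A$. By \eqref{eq-none}, the $2v+1$ partial products of $V^*$ lie in distinct $Z$-cosets. Also, $p^{-1}yp=q^{-1}yq$ holds only if $q\in\mathsf C_G(y)p=Zp\cup Zyp$, so at most two of these partial products give the same conjugate of $y$. The same applies to $W^*$. Thus
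\begin{equation}\label{eq-conj}
\parbox{0.82\textwidth}{conjugating $y$ by the partial products of $V^*$ gives at least $v+1$ elements of $yG'$, and conjugating $y$ by those of $W^*$ gives at least $w+1$.}
\end{equation}

Since $|R^*|\geq k$, it follows from \eqref{eq-none} and Lemma \ref{lem-pigeon}, applied to $Z\leq A$, that $R^*$ has a term $\tau\notin A$. Let $X^*$ be whichever of $V^*$ and $V^*\bdot\tau$ has its product outside $A$, and put
\[
x=\pi(X^*),\quad X=[X^*]\quad\und\quad F=X\bdot[W^*].
\]
Then $F\mid S$ and $|F|\leq 2k-1$. We claim that $F$ is full. By \eqref{eq-shift} and \eqref{eq-conj}, the cyclic shifts of $X^*$ show that $\pi(X)$ contains at least $v+1$ elements of $xG'$. Let $y\in xG'\subset G\setminus A$ be arbitrary. Since
\[
(v+1)+(w+1)=k+1>|xG'|,
\]
\eqref{eq-conj} provides a partial product $q$ of $W^*$ with $q^{-1}yq\in\pi(X)$. Order $X$ so that its product is $q^{-1}yq$, and insert it into $W^*$ at the place where the partial product is $q$. By \eqref{eq-insert}, this ordering of $F$ has product $y\,\pi(W^*)$. As there are $|G'|$ choices for $y$, the claim follows.

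At least $k+2$ terms of $S$ remain once $F$ is removed. Lemma \ref{lem-short} therefore gives $T\mid S\bdot F^{[-1]}$ with $1\leq|T|\leq k$, together with some $z\in\pi(T)\cap Z$. The sequence $S\bdot T^{[-1]}$ contains $F$ and so is full. Hence $z\,\pi(S\bdot T^{[-1]})$ is an entire $G'$-coset contained in $\pi(S)\subset gG'$, and in particular it contains $g$.
\end{proof}

It remains to apply the last two lemmas repeatedly.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-abelian}, we may suppose that $G$ satisfies the General Assumptions. We will twice use the following case of Lemma \ref{lem-pigeon}:
\begin{equation}\label{eq-center}
\mbox{if $z_1,\ldots,z_m\in Z$, then $\textstyle\prod_{i\in I}z_i=1$ for some nonempty $I\subset[1,m]$.}
\end{equation}

\smallskip\noindent{\bf Step 1:} $\dd(G)=n$.

For $\tau\notin A$, the sequence $\alpha^{[n-1]}\bdot\tau$ is product-one free, so $\dd(G)\geq n$. Conversely, let $|S|\geq n+1=mk+1$. By Lemma \ref{lem-short}, we can successively remove from $S$ nontrivial subsequences $T_1,\ldots,T_{m-1}$ with $|T_i|\leq k$, each having a product $z_i\in\pi(T_i)\cap Z$, because at least $2k+1\geq k+2$ terms are present before each removal. At least $k+1$ terms are then left, and Lemma \ref{lem-short} finds among them a nontrivial $T_m$ with a product $z_m\in Z$. For $I$ as in \eqref{eq-center}, the $T_i$ with $i\in I$ together form a nontrivial, product-one subsequence of $S$.

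\smallskip\noindent{\bf Step 2:} $\DD(G)=n+|G'|$.

For abelian $G$, this follows from Step 1 and Lemma \ref{lem-abelian}. Let $G$ be non-abelian. By Lemmas \ref{lem-group} and \ref{lem-lower}, we need only show that a product-one sequence $U$ with $|U|\geq n+k+1=(m+1)k+1$ is not an atom.

Apply Lemma \ref{lem-split} $m-1$ times, starting with $S=U$ and $g=1$, and passing each time from $S$ and $g$ to $S\bdot T^{[-1]}$ and $z^{-1}g$. This is possible because at least $(m+1)k+1-(m-2)k=3k+1$ terms are present before each application. We obtain $U=T_1\bdot\ldots\bdot T_{m-1}\bdot U'$, where the $T_i$ are nontrivial, along with $z_i\in\pi(T_i)\cap Z$ such that
\[
(z_1\cdots z_{m-1})^{-1}\in\pi(U')\quad\und\quad |U'|\geq 2k+1.
\]
Order $U'$ so that its product is $(z_1\cdots z_{m-1})^{-1}$. Since $|G:Z|=2k<|U'|$, Lemma \ref{lem-pigeon} gives a nontrivial, proper, consecutive subsequence $T_m$ with product $z_m\in Z$. As $z_m$ is central, deleting $T_m$ leaves a nontrivial sequence $R$ with
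\[
U=T_1\bdot\ldots\bdot T_m\bdot R\quad\und\quad (z_1\cdots z_m)^{-1}\in\pi(R).
\]
Take $I$ as in \eqref{eq-center}. The $T_i$ with $i\in I$ form a nontrivial, product-one sequence. So do the other $T_i$ together with $R$, since $\prod_{i\notin I}z_i=z_1\cdots z_m$. Hence $U$ is not an atom.
\end{proof}

\end{document}
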